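# Finiteness and Serre duality for Hochschild homology beyond smooth and proper DG algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shklyarov proved that the Hochschild homology of a smooth and proper DG algebra is finite-dimensional and self-dual. We extend the duality to every semireflexive DG category $\mathcal C$ such that either $\mathcal C$ or its category of finite-dimensional modules is smooth. We prove degreewise finiteness, with explicit bounds and without smoothness, for every proper DG algebra that is strongly generated or approximable. Finally, we construct a proper DG algebra over $\mathbb C$ whose perfect derived category is saturated, but for which both conclusions of Shklyarov's theorem fail. This answers a question of Goodbody in the negative.

## 1. Introduction

Let $k$ be any field. Complexes are graded cohomologically, and tensor products over DG algebras and DG categories are derived. As in [S1], we write
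$$HH_j(A,Y)=H^j(A\otimes_{A^e}Y),\qquad HH_j(A)=HH_j(A,A).$$
A DG category $\mathcal C$ is *proper* if its Hom complexes have finite-dimensional total cohomology. It is *smooth* if its diagonal bimodule is perfect. We write $D_{fd}(\mathcal C)$ for the DG derived category of modules whose values have finite-dimensional total cohomology.

Following [KS, G1], $\mathcal C$ is *semireflexive* if the evaluation functor $\mathcal C\to D_{fd}(D_{fd}(\mathcal C))$ is quasi-fully faithful. Every proper DG category is semireflexive [KS, Lemma 3.14]. So are many non-proper ones [BGO].

### What was known

For a smooth and proper DG algebra $A$, Shklyarov [S1, Theorem 4.6] proved that $HH_*(A)$ is finite-dimensional and carries a canonical non-degenerate pairing $HH_j(A)\times HH_{-j}(A)\to k$. In [S2] he described such a pairing as a trace. In [S1, §3] he also obtained, using [BV], the following implications for proper $A$:
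$$\text{smooth}\ \Longrightarrow\ \operatorname{Perf}(A)\text{ has a strong generator}\ \Longrightarrow\ \operatorname{Perf}(A)\text{ is saturated}.\tag{1}$$

Beyond the smooth and proper case, the best results I know are these.

* Goodbody [G1] proved that a semireflexive $\mathcal C$ and $D_{fd}(\mathcal C)$ have the same Hochschild *cohomology*. The analogous statement for homology is false. See [GG] for further results on smooth reflexive categories.
* Formulas of the form $HH_*(B)\cong HH_*(A)^*$ are known for Koszul dual pairs under connectivity or finiteness hypotheses [Cam, H], and for coherent versus perfect complexes on proper schemes [BN].
* For strictly finite-dimensional DG algebras with separable semisimple quotient, three conditions are equivalent: smoothness, strong generation, and $D_{fd}(A)=\operatorname{Perf}(A)$. See [O] and [G2, §2]. Goodbody [G2, §2] leaves open whether this holds for all proper DG algebras.
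* Two-sided boundedness and approximation properties of the diagonal occur as *hypotheses* in [E, Appendix B]. The length of a resolution of the diagonal bounds the one-sided generation time [S1, BF].

### What is new

**Theorem A.** *Let $\mathcal C$ be a small semireflexive DG category. Suppose that $\mathcal C$ or $D_{fd}(\mathcal C)$ is smooth. Then for every $j$ the trace pairing*
$$HH_j(\mathcal C)\times HH_{-j}(D_{fd}(\mathcal C))\longrightarrow k$$
*is a perfect pairing of finite-dimensional spaces. Moreover, whichever category is smooth has finite-dimensional Hom spaces in each cohomological degree.*

For smooth and proper $A$ we have $D_{fd}(A)=\operatorname{Perf}(A)$, so this recovers Shklyarov's duality. The theorem applies to every smooth reflexive category, and to every proper category with smooth $D_{fd}$. Its formal part is a Koszul duality formula of the kind cited above. The new point is that finiteness, and hence duality in both directions, is automatic.

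Write $\operatorname{Perf}(A)=\langle A\rangle_n$ if every perfect module is a direct summand of an $n$-step extension of finite sums of shifts of $A$. Such an $n$ exists exactly when $\operatorname{Perf}(A)$ has a strong generator. In §3 we define a weaker one-sided condition, *$c$-approximability*. It holds for some $c$ whenever $D(A)$ is approximable in Neeman's sense [N].

**Theorem B.** *Let $A\not\simeq0$ be a proper DG algebra. Let $h=\dim H^*(A)$, and suppose that $H^*(A)$ lies in degrees $[-a,a]$, with $a\ge1$.*

1. *If $A$ is $c$-approximable, then $HH_j(A)=0$ for $j>4c$, and*
$$\dim HH_j(A)\le h^{2c(c+1)(4c+1-j)}\qquad(j\le4c).$$
2. *If $\operatorname{Perf}(A)=\langle A\rangle_n$, then $HH_j(A)=0$ for $j>8na$, and*
$$\dim HH_j(A)\le h^{2n(8na+1-j)}\qquad(j\le 8na).$$
3. *Suppose that $\operatorname{Perf}(A)=\langle A\rangle_n$ and that $A$ is the endomorphism algebra of an object in some smooth DG category, not necessarily proper. Then $A$ is smooth. Its diagonal is a summand of an $N$-step extension of finite free bimodules, where $N=2n(8na+1)$, and*
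$$\sum_j\dim HH_j(A)\le h^{N},\qquad HH_j(A)=0\ \text{ for }|j|>8na.$$

By (1), part 3 applies to every smooth and proper algebra. It therefore makes Shklyarov's theorem effective in terms of one-sided data.

**Theorem C.** *There is a proper DG algebra $A$ over $\mathbb C$ such that $D_{fd}(A)=\operatorname{Perf}(A)$ and $\operatorname{Perf}(A)$ is saturated, but*
$$\dim HH_3(A)=\infty,\qquad HH_{-3}(A)=0.$$
*In particular, $A$ is not smooth and $\operatorname{Perf}(A)$ has no strong generator.*

Thus smoothness cannot be dropped from Theorem A. In the chain (1), degreewise finiteness holds at the middle term and fails at the last.

I do not decide whether the first implication in (1) is always reversible over a perfect field. Theorem B(3) reverses it for full subcategories of smooth categories. Over an arbitrary field, Theorem B(2) cannot be strengthened to total finiteness or self-duality: a purely inseparable extension $k(\alpha^{1/p})\ne k$ has $n=1$, and its $HH_j$ is nonzero exactly for $j\le0$.

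## 2. Proof of Theorem A

### 2.1. Smooth pseudo-compact algebras are degreewise finite

**Proposition 2.1.** *Let $C$ be a DG coalgebra, and suppose that $B=C^*$ is smooth as an abstract DG algebra. Then every $H^j(B)$ is finite-dimensional.*

The proof combines a derived version of Isbell's zigzag description of dominions with a dimension count.

*Proof.* **Step 1.** *There is a DG subalgebra $B_0\subset B$ of at most countable dimension such that $b\otimes1=1\otimes b$ in $H^*(B\otimes_{B_0}B)$ for all $b\in H^*(B)$.*

By smoothness, the identity of $B$ factors in $D(B^e)$ as
$$B\xrightarrow{\sigma}K\xrightarrow{\mu}B,$$
where $K$ is finite semifree and $\mu$ is a chain map. Let the cycle $e\in K$ represent $\sigma(1)$. Then $b[e]=[e]b$ for all $b\in H^*(B)$.

Only finitely many elements of $B$ are needed to write down the differential of $K$ on a basis, the values of $\mu$ on that basis, the cycle $e$, and a primitive of $\mu(e)-1$. Let $B_0$ be the DG subalgebra they generate. Then $K$ is induced from a finite semifree $B_0$-bimodule $K_0$ containing $e$, and $\mu$ restricts to a map $K_0\to B_0$ with $[e]\mapsto1$. Inducing this map gives a morphism $K\to B\otimes_{B_0}B$ in $D(B^e)$ with $[e]\mapsto1\otimes1$. This proves Step 1.

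**Step 2.** *Every class in $H^j(B)$ is determined by finitely many elements of $B_0$.*

Let $b\in B^j$ be a cycle. By Step 1, $\bar b\otimes1=0$ in $H^j((B/B_0)\otimes_{B_0}B)$. A semifree resolution of the right $B_0$-module $B/B_0$ is a filtered union of finite semifree submodules. Hence there are a finite semifree $B_0$-module $P$, a cycle $p\in P^j$, and a chain map $\varphi:P\to B/B_0$ such that
$$[\varphi(p)]=[\bar b],\qquad p\otimes1=dz\ \text{ for some }z\in P\otimes_{B_0}B.$$

Lift $\varphi$ to a graded $B_0$-linear map $s:P\to B$. Then $q=\partial s:=ds-sd$ takes values in $B_0$. After changing $b$ by a boundary, we have $b=s(p)+r$ with $r\in B_0^j$. Call $\delta=(P,p,q,r)$ a *certificate* for $[b]$.

Certificates have the following uniqueness property. Let $B_0\to B'$ be a map of DG algebras. Suppose that $s':P\to B'$ and $z'\in P\otimes_{B_0}B'$ satisfy
$$\partial s'=q,\qquad dz'=p\otimes1.\tag{2}$$
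Then $s'(p)+r$, modulo boundaries, depends only on $\delta$. Indeed, the difference of two choices of $s'$ extends to a chain map $f:P\otimes_{B_0}B'\to B'$, and $f(p\otimes 1)=d f(z')$. The same argument works after any extension of $k$.

**Step 3.** *Counting.*

Suppose that $H^j(B)=H^{-j}(C)^*$ is infinite-dimensional. Choose cycles $c_1,c_2,\dots\in C^{-j}$ with linearly independent classes. Evaluation on them gives a surjection
$$\varepsilon:H^j(B)\to k^{\mathbb N}.$$

Fix a homogeneous basis of $B_0$. A *shape* consists of the degrees of an ordered basis of $P$, together with a finite subset of the basis of $B_0$ whose span is to contain all entries of $d_P,p,q,r$. There are countably many shapes. The certificates of a given shape are $k$-points of an affine space $\mathbb A^D$.

Fix a shape, and let $S\subset k^{\mathbb N}$ be the image under $\varepsilon$ of the classes having a certificate of that shape. Given $m$, choose a finite-dimensional DG subcoalgebra $C'\subset C$ containing $c_1,\dots,c_m$, and put $B'=(C')^*$.

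The triples $(\delta,s',z')$ of the given shape satisfying $d_P^2=0$ and (2) form an affine $k$-scheme $Z$ of finite type. Consider the regular map
$$g:Z\to\mathbb A^m,\qquad(\delta,s',z')\mapsto\big(\langle s'(p)+r,c_i\rangle\big)_{i\le m}.$$
By Step 2, $g$ is constant on the geometric fibres of $Z\to\mathbb A^D$. So the closure of its image has dimension at most $D$. The projection of $S$ to $k^m$ lies in $g(Z(k))$. If $k$ is finite, this set has at most $|k|^D$ elements.

It follows that every finite sequence in $k$ can be prolonged by $D+1$ entries so that it is not an initial segment of any element of $S$. For infinite $k$ this uses the Zariski density of $k^{D+1}$ in $\mathbb A^{D+1}$, and for finite $k$ it follows by counting. Doing this for each shape in turn produces an element of $k^{\mathbb N}$ outside the image of $\varepsilon$. This is a contradiction. ∎

### 2.2. The duality

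Name the categories $\mathcal C$ and $D_{fd}(\mathcal C)$ as $\mathcal A$ and $\mathcal B$, in such a way that $\mathcal B$ is smooth. In this subsection modules are covariant functors. This is harmless, since smoothness and Hochschild homology are unchanged on passing to opposites.

Evaluation is a module $M$ over $\mathcal A\otimes\mathcal B$ whose values have finite-dimensional cohomology. By semireflexivity, both $x\mapsto M(x,-)$ and $y\mapsto M(-,y)$ are quasi-fully faithful. The *trace pairing* is the composite
$$HH(\mathcal A)\otimes HH(\mathcal B)\to HH\big(\mathcal A\otimes\mathcal B,\operatorname{Hom}_k(M,M)\big)\simeq M^*\otimes_{\mathcal A\otimes\mathcal B}M\to k.\tag{3}$$
The first arrow comes from the action on $M$, and the last is evaluation.

The diagonal of $\mathcal B$ is built from finitely many representable bimodules, so finitely many objects generate $D(\mathcal B)$. By Morita invariance we may assume that $\mathcal B$ is a smooth DG algebra $B$. Thus $B\simeq\operatorname{RHom}_{\mathcal A}(M,M)$.

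Let $H$ be a minimal $A_\infty$-model of $M$ as an $\mathcal A$-module. Each $H(x)$ is finite-dimensional. The DG algebra of $A_\infty$-endomorphisms of $H$ is therefore the dual of the DG coalgebra
$$\bigoplus_{s\ge0}\ \bigoplus_{x_0,\dots,x_s}H(x_s)^*\otimes\mathcal A(x_{s-1},x_s)[1]\otimes\dots\otimes\mathcal A(x_0,x_1)[1]\otimes H(x_0).$$
Its coproduct cuts a tensor at each $x_i$ and inserts the canonical element of $H(x_i)\otimes H(x_i)^*$.

By Proposition 2.1, every $H^j(B)$ is finite-dimensional. The same then holds for every complex in the thick subcategory of $D(k)$ generated by $B$. This includes the Hom complexes between perfect $B$-modules. By smoothness it also includes $B\otimes_{B^e}B$.

Now put $Q=M^*\otimes_{\mathcal A}M$. This is a $B$-bimodule, and the action map $B\to Q^*\simeq\operatorname{RHom}_{\mathcal A}(M,M)$ is a quasi-isomorphism of bimodules. For a bimodule $K$, evaluation gives a natural map
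$$K\otimes_{B^e}B\longrightarrow\operatorname{RHom}_{B^e}(K,Q)^*.$$
It is an isomorphism for $K=B^e$. Hence it is one for every perfect $K$, and in particular for $K=B$.

Since $B$ is perfect over $B^e$, the functor $\operatorname{RHom}_{B^e}(B,-)$ commutes with derived tensor products. Thus
$$\operatorname{RHom}_{B^e}(B,Q)\simeq\operatorname{RHom}_{B^e}\big(B,\operatorname{Hom}_k(M,M)\big)\otimes_{\mathcal A^e}\mathcal A\simeq\operatorname{RHom}_B(M,M)\otimes_{\mathcal A^e}\mathcal A.$$
The last complex is $HH(\mathcal A)$, because $\mathcal A\to D(B)$ is quasi-fully faithful.

We have obtained an isomorphism $HH(B)\simeq HH(\mathcal A)^*$. It is given by letting $\mathcal A$ and $B$ act on $M$ and then evaluating, so it is adjoint to (3). Since each $HH_j(B)$ is finite-dimensional, Theorem A follows. ∎

## 3. Proof of Theorem B

From now on modules are right modules. We write $D^{\le m}$ for the class of modules with no cohomology in degrees above $m$. It need not be the aisle of a t-structure.

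### 3.1. Cells and ghosts

Let $\Lambda$ be a DG algebra and $I\subset\mathbb Z$ an interval. An *$m$-step module with generators in $I$* is an iterated extension of $m$ modules $V_i\otimes\Lambda$, where the $V_i$ are graded vector spaces of any dimension concentrated in degrees $I$. Let $\operatorname{Cell}_\Lambda(m,I)$ be the class of direct summands of such modules in $D(\Lambda)$. We omit $I$ when $I=\mathbb Z$. A *ghost* is a morphism inducing zero on cohomology.

We use the following standard facts.

* $\operatorname{Cell}(m,I)$ is closed under direct sums. An extension of objects of $\operatorname{Cell}(m,I)$ and $\operatorname{Cell}(m',I)$ lies in $\operatorname{Cell}(m+m',I)$.
* The external tensor product of objects of $\operatorname{Cell}_\Lambda(m,I)$ and $\operatorname{Cell}_{\Lambda'}(m',I')$ lies in $\operatorname{Cell}_{\Lambda\otimes\Lambda'}(m+m',I+I')$. To see this, use the product filtration.
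* (Ghost lemma.) A composite of $m$ ghosts annihilates every morphism out of an object of $\operatorname{Cell}(m)$.

Let $A,h,a$ be as in Theorem B. Form the triangle of bimodules
$$A\otimes_kA\to A\xrightarrow{\theta}\Omega.$$
Let $\theta_m:A\to\Omega^m$ be the $m$-th tensor power of $\theta$ over $A$, and let $K_m$ be its fibre.

As a map of left modules, $\theta$ is zero, and $\Omega\simeq A\otimes\bar A[1]$ with $\bar A=A/k$. Two things follow. First, $F\otimes_A\theta_m$ is a composite of $m$ ghosts for every right module $F$. Second, $K_m$ is an iterated extension of the bimodules $A\otimes\bar A[1]^{\otimes i}\otimes A$ for $0\le i<m$. In particular $K_m$ is perfect, and
$$\dim H^*(K_m\otimes_{A^e}A)\le h\sum_{i<m}(h-1)^i\le h^m.\tag{4}$$

### 3.2. Approximability

**Definition.** Let $c\ge a$. We call $A$ *$c$-approximable* if there is a full triangulated subcategory $\mathcal S\subset D(A)$ containing $A$ such that every $F\in\mathcal S\cap D^{\le0}$ fits in a triangle in $\mathcal S$
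$$E\to F\to F',\qquad E\in\operatorname{Cell}_A(c,[-c,c]),\quad F'\in D^{\le-1}.\tag{5}$$

In (5), we have $E\in D^{\le0}$, and $H^0E\to H^0F$ is onto. We may assume that $\mathcal S$ is essentially small: start with $A$ and close up, countably many times, under shifts, cones and one choice of (5) for each object.

If $D(A)$ is approximable in the sense of [N], the definition holds for some $c$ with $\mathcal S=D(A)$. Indeed, by [BNP, Lemma 3.9], $D^{\le0}$ lies between two shifts of the aisle of a preferred t-structure. One then iterates Neeman's approximations a fixed number of times.

**Lemma 3.1.** *Suppose that $\operatorname{Perf}(A)=\langle A\rangle_n$.*

1. *A perfect module $F$ with cohomology in degrees $[p,q]$ is a summand of a finite $n$-step module with generators in $[p-(n-1)(a+1),\ q+(n-1)a]$.*
2. *$A$ is $2na$-approximable, with $\mathcal S=\operatorname{Perf}(A)$.*

*Proof.* (1) Put $F_0=F$ and $F_{i+1}=\operatorname{Cone}(H^*(F_i)\otimes A\to F_i)$. Each $F_i\to F_{i+1}$ is a ghost. If $H^*(F_i)$ lies in degrees $[p',q']$, then $H^*(F_{i+1})$ lies in degrees $[p'-a-1,q'+a-1]$. The composite $F\to F_n$ vanishes by the ghost lemma. So $F$ is a summand of its fibre, which is an iterated extension of the modules $H^*(F_i)\otimes A$ for $i<n$.

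(2) We first prove a truncation statement. Let $X$ be an $m$-step module with factors $V_1\otimes A,\dots,V_m\otimes A$, and let $t\in\mathbb Z$. Put $t_i=t-(m-i)a$. We claim that there is a triangle $E\to X\to Q$, where $E$ and $Q$ are $m$-step modules with factors $V_i^{\ge t_i}\otimes A$ and $V_i^{<t_i}\otimes A$ respectively.

Write $X'\to X\to V_m\otimes A\to X'[1]$. By induction, applied to $X'$ and $t-a$, there is a triangle $E'\to X'\to Q'$ with $Q'\in D^{\le t-1}$. The composite $V_m^{\ge t}\otimes A\to X'[1]\to Q'[1]$ vanishes for degree reasons. So its first arrow lifts to $E'[1]$, and the $3\times3$ lemma gives the claim.

Now let $F\in D^{\le0}$ be perfect. By (1), some $F\oplus F''$ is a finite $n$-step module with generators in degrees at most $na$. The cone of the projector onto $F''$ is $X=F\oplus F[1]$ (Thomason's trick). Thus $X$ is a finite $2n$-step module with generators in degrees at most $na$.

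Apply the claim with $t=-a$. Then $E$ is perfect with generators in $[-2na,na]$, and $Q\in D^{\le-1}$. The cone of $E\to X\to F$ is an extension of $F[2]$ by $Q$, so it lies in $D^{\le-1}$. ∎

### 3.3. A resolution of the diagonal

Assume that $A$ is $c$-approximable, and put
$$\mathcal P=\{P\in\mathcal S\cap D^{\le0}\ :\ \operatorname{Hom}_{D(A)}(P,F)=0\text{ for all }F\in D^{\le-c-1}\}.$$
Call a morphism in $\mathcal P$ a *cover* if it is surjective on $H^0$. The class $\mathcal P$ contains $A[a]$ and every $E$ occurring in (5). By the long exact sequences, it is closed under extensions and under fibres of covers.

We also have
$$\mathcal P\subset\operatorname{Cell}_A(c(c+1),[-2c,c]).\tag{6}$$
Indeed, starting from $F_0=P$, use (5) to obtain triangles $E_i[i]\to F_i\to F_{i+1}$ with $F_i\in D^{\le-i}$. The composite $P\to F_{c+1}$ is zero. So $P$ is a summand of an iterated extension of $E_0,E_1[1],\dots,E_c[c]$.

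Represent the objects of $\mathcal P$ by semifree modules. Let $\mathfrak p$ be the DG category with these objects and with Hom complexes $\tau_{\le0}\operatorname{Hom}_A(P,P')$. For a right $\mathfrak p$-module $U$, put
$$L(U)=U\otimes_{\mathfrak p}\iota\in D(A),$$
where $\iota(P)=P$. The functor $L$ is exact and preserves homotopy colimits. It sends $h_P:=\mathfrak p(-,P)$ to $P$. By the bar construction, it sends modules concentrated in degrees at most $0$ into $D^{\le0}$.

The next proposition is the key step. It is modelled on the Gabriel–Popescu theorem and on Auslander's use of effaceable functors.

**Proposition 3.2.** *The evaluation map $W:=L(\operatorname{Hom}_A(-,A))\to A$ is a quasi-isomorphism of $A$-bimodules.*

*Proof.* Call a right $H^0\mathfrak p$-module $U$ *effaceable* if every $x\in U(P)$ is killed by some cover $P'\to P$. Submodules and direct sums of effaceable modules are effaceable. We regard these modules as $\mathfrak p$-modules in degree $0$. We first show that $L$ kills them.

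Let $f:P'\to P$ be a cover with fibre $P''$, and put $U_f=\operatorname{coker}(H^0h_{P'}\to H^0h_P)$. This module is effaceable. Indeed, the class of a map $Q\to P$ is killed by the homotopy pullback $Q'\to Q$ of $f$. This is a cover, since $Q'$ is an extension of $Q$ by $P''$.

There is a triangle
$$h_{P''}\to\operatorname{fib}(h_{P'}\to h_P)\to U_f[-1].$$
Its first arrow is given by the projection $P''\to P'$ and a null-homotopy of the composite to $P$. These have degrees $0$ and $-1$, and both belong to $\mathfrak p$. So $L$ sends the first arrow to the canonical isomorphism $P''\to\operatorname{fib}(f)$. Thus $L(U_f)=0$.

By Yoneda's lemma, every effaceable $U$ is a quotient of a direct sum of modules $U_f$. The kernel $U'$ is again effaceable, and $L(U)\simeq L(U')[1]$. Iterating gives $L(U)\in D^{\le-m}$ for every $m$. Hence $L(U)=0$.

Next we show that $H^i\operatorname{Hom}_A(-,P)$ is effaceable for $P\in\mathcal P$ and $i\ge1$. Given $x:Q\to P[i]$ with $Q\in\mathcal P$, let $F$ be its fibre. Then $F\in\mathcal S\cap D^{\le0}$, and $H^0F\to H^0Q$ is onto. Choose $E\to F$ as in (5). The composite $E\to Q$ is a cover that kills $x$.

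The module $\tau_{\ge1}\operatorname{Hom}_A(-,P)$ is the homotopy colimit of its bounded truncations, so $L$ kills it. Therefore $P=L(h_P)\to L(\operatorname{Hom}_A(-,P))$ is an isomorphism, and evaluation is its inverse. Take $P=A[a]$ and shift. Evaluation also respects the left action of $A$, so it is a map of bimodules. ∎

### 3.4. Proof of parts 1 and 2

In part 1 put $\ell=c(c+1)$. In part 2 put $c=2na$, $\mathcal S=\operatorname{Perf}(A)$ and $\ell=n$. In both cases (6) holds and $\mathcal P\subset\operatorname{Cell}_A(\ell)$.

Write $P^\vee=\operatorname{Hom}_A(P,A)$. Since $A$ is proper, $(V\otimes A)^\vee\simeq A\otimes V^*$ for every graded vector space $V$. Hence for $P\in\mathcal P$ the module $P^\vee$ lies both in $\operatorname{Cell}_{A^{op}}(\ell)$ and in $\operatorname{Cell}_{A^{op}}(c(c+1),[-c,2c])$.

Filter the bar construction of $W$ by length, as $W_0\subset W_1\subset\cdots$. The quotient $W_s/W_{s-1}$ is a direct sum of bimodules
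$$P_s^\vee\otimes\mathfrak p(P_{s-1},P_s)\otimes\dots\otimes\mathfrak p(P_0,P_1)\otimes P_0\,[s].$$
The middle factors are complexes of vector spaces in degrees at most $0$. Consequently
$$W_s\in\operatorname{Cell}_{A^e}(2\ell(s+1)),\qquad W_s/W_{s-1}\in\operatorname{Cell}_{A^e}\big(2c(c+1),(-\infty,3c-s]\big).\tag{7}$$

Since $a\le c$, the complex $(W_s/W_{s-1})\otimes_{A^e}A$ has no cohomology above degree $4c-s$. By Proposition 3.2, $HH_j(A)=0$ for $j>4c$. For $j\le4c$ and $s=4c-j$, the same estimate shows that
$$H^j(W_s\otimes_{A^e}A)\to HH_j(A)$$
is onto.

Put $m=2\ell(s+1)$. By (7) and the ghost lemma, $\theta_m$ annihilates the map $W_s\to A$, so this map factors through $K_m$. By (4), $\dim HH_j(A)\le h^m$. This proves parts 1 and 2. ∎

### 3.5. Proof of part 3

**Smoothness.** Call a bimodule $Z$ *$m$-nil* if, for every bimodule $Y$, the map
$$HH_*(A,Y\otimes_AZ)\to HH_*(A,Y\otimes_A\Omega^m\otimes_AZ)$$
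induced by $\theta_m$ is zero.

Suppose that $Z'\to Z\to Z''$ is a triangle, that $Z'$ is $m'$-nil, and that $Z''$ is $m''$-nil. Then $Z$ is $(m'+m'')$-nil. Indeed, after applying $\theta_{m''}$, any class comes from $HH_*(A,Y\otimes_A\Omega^{m''}\otimes_AZ')$, where $\theta_{m'}$ kills it. So the bimodules that are $m$-nil for some $m$ form a thick subcategory.

Let $Z=M\otimes_kM'$, where $M$ is any left module and $M'$ is any right module. For $m=n$, the map above is induced by $F\otimes_A\theta_n\otimes_AM$, with $F=M'\otimes_AY$. For perfect $F$ we have $F\otimes_A\theta_n=0$ by the ghost lemma. Every $F$ is a filtered homotopy colimit of perfect modules. Hence $Z$ is $n$-nil.

Restricting the diagonal of the ambient smooth category to $A$ shows that $A$ lies in the thick subcategory generated by such external products. So $A$ is $m$-nil for some $m$. Dualizing, the map
$$\operatorname{Hom}_{D(A^e)}(\Omega^m,Y^*)\to\operatorname{Hom}_{D(A^e)}(A,Y^*)$$
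is zero for every $Y$. Since $\Omega^m$ has finite-dimensional cohomology, we may arrange $Y^*\simeq\Omega^m$. Then $\theta_m=0$, so $A$ is a summand of $K_m$ and is smooth.

**The bound.** Let $c=2na$. The module $A^*$ is perfect by [S1, Proposition 3.4]. By Lemma 3.1(1), the complex
$$\operatorname{RHom}_{A^e}(A,A^e)\simeq\operatorname{RHom}_A(A^*,A)$$
has no cohomology above degree $2a+(n-1)(a+1)\le c$. Since $A$ is a compact bimodule, $\operatorname{Hom}_{D(A^e)}(A,V\otimes A^e)=0$ whenever $V$ lies in degrees below $-c$.

By (7) and compactness, $\operatorname{Hom}_{D(A^e)}(A,W/W_{4c})=0$. So $A$ is a summand of $W_{4c}$. The ghost lemma now gives $\theta_N=0$ for $N=2n(4c+1)$, and $A$ is a summand of $K_N$.

The dimension bound follows from (4). The vanishing range follows from part 2 and Theorem A. ∎

## 4. Proof of Theorem C

We deform a K3 surface formally in a direction in which no coherent sheaf deforms, and take the torsion modules over the deformation. The use of generic formal deformations to eliminate objects is inspired by [HMS].

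### 4.1. The deformation

Let $X$ be a complex projective K3 surface, and fix a trivialization of $\omega_X$. By the Hochschild–Kostant–Rosenberg (HKR) isomorphism, $HH^m(X)=\operatorname{Ext}^m_{X\times X}(\mathcal O_\Delta,\mathcal O_\Delta)$ has dimension $1,22,1$ for $m=0,2,4$, and vanishes otherwise. A class $u\in HH^2(X)$ acts on a sheaf $M$ by an element $u_M\in\operatorname{Ext}^2(M,M)$.

**Lemma 4.1.** *There is $u\in HH^2(X)$ such that $u_M\ne0$ for every nonzero coherent sheaf $M$.*

*Proof.* Serre duality on $X\times X$ gives a perfect pairing $HH^2(X)\times HH_0(X)\to\mathbb C$. The Hochschild Chern character is characterized by $\operatorname{tr}(u_M)=\langle u,\operatorname{ch}M\rangle$ for all $u$ [C1]. It corresponds under HKR to the usual Chern character [C2, Theorem 4.5].

The classes $\operatorname{ch}M$ are rational, so there are only countably many. They are nonzero for $M\ne0$, because the Hilbert polynomial of $M$ is nonzero. Choose $u$ outside the resulting countable union of hyperplanes. ∎

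Choose a finite affine open cover of $X$, with intersections $U_I$ indexed by nonempty sets $I$. Let
$$R=\bigoplus_{I\subset J}\mathcal O(U_J)e_{IJ},\qquad(fe_{IJ})(ge_{JK})=f|_{U_K}\,g\,e_{IK},$$
with all other products zero. This is the diagram algebra of Gerstenhaber and Schack. Right $R$-modules are presheaves of $\mathcal O$-modules on the cover. We use two standard facts.

* By Zariski descent, $\operatorname{QCoh}X$ is a full subcategory of $\operatorname{Mod}R$ closed under kernels, cokernels, extensions and sums. The category $D_{qc}(X)$ is the full subcategory of $D(R)$ of complexes with quasi-coherent cohomology.
* There is an isomorphism $HH^*(X)\cong HH^*(R)$ [GS, Sw, LV]. It is induced by $\mathcal K\mapsto\bigoplus_{I\subset J}\mathcal K(U_J\times U_J)e_{IJ}$, and so is compatible with the actions on quasi-coherent sheaves.

Since $HH^3(R)=0$, Gerstenhaber's obstruction theory gives a formal associative deformation $\widetilde R=R[[t]]$ whose first-order term is a cocycle representing $u$. The element $t$ is a central nonzerodivisor, and $\widetilde R/t=R$. For an $\widetilde R$-module $H$, write $H[t^r]$ for the kernel of $t^r$.

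**Lemma 4.2.** *Let $H$ be an $\widetilde R$-module such that $tH=H[t]$ and this $R$-module is a coherent sheaf $M$. Then $M=0$.*

*Proof.* As a $\mathbb C[t]/t^2$-module, $H$ is $M\oplus Mt$. Write the action as $m*r=mr+\phi(m,r)t$. Associativity gives
$$m\,u(r,r')=\phi(m,r)r'+\phi(mr,r')-\phi(m,rr').$$
Thus $u_M=0$ in $\operatorname{Ext}^2_R(M,M)$, and Lemma 4.1 applies. ∎

### 4.2. The algebra

Let $i_*:D(R)\to D(\widetilde R)$ be restriction. It has a left adjoint $i^*$ and a right adjoint $i^!=\operatorname{RHom}_{\widetilde R}(R,-)\simeq i^*[-1]$. The exact sequence of bimodules $0\to\widetilde R\xrightarrow{t}\widetilde R\to R\to0$ and the triangle $R[1]\to R\otimes_{\widetilde R}R\to R$ give triangles of enhanced functors
$$i_*i^!\to\mathrm{id}\xrightarrow{t}\mathrm{id},\qquad\mathrm{id}\to i^!i_*\to\mathrm{id}[-1].\tag{8}$$

Let $\mathcal T\subset D(\widetilde R)$ consist of the complexes $Y$ such that $t$ is locally nilpotent on $H^*(Y)$ and $i^!Y\in D_{qc}(X)$. By (8), $i_*$ maps $D_{qc}(X)$ into $\mathcal T$. Its right adjoint $i^!:\mathcal T\to D_{qc}(X)$ preserves sums and detects zero objects.

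Let $G$ be a classical generator of $D^b(\operatorname{coh}X)$. Then $i_*G$ is a compact generator of $\mathcal T$. Hence
$$\mathcal T\simeq D(A),\qquad A:=\operatorname{REnd}(i_*G).$$
The algebra $A$ is proper, by (8) and the isomorphism $A\simeq\operatorname{RHom}(G,i^!i_*G)$. Also, $i_*$ sends coherent sheaves to perfect $A$-modules.

### 4.3. Finite-dimensional modules are perfect

Let $Y\in\mathcal T$ correspond to an object of $D_{fd}(A)$. Then $\operatorname{RHom}(G,i^!Y)$ has finite-dimensional cohomology. Since $X$ is smooth and projective, $i^!Y\in D^b(\operatorname{coh}X)$ [BV]. By (8) there are exact sequences of $R$-modules
$$0\to H^j(Y)/t\to H^{j+1}(i^!Y)\to H^{j+1}(Y)[t]\to0.\tag{9}$$
In particular, $Y$ has bounded cohomology.

We show by increasing induction on $j$ that $H^j(Y)[t]$ is coherent, and that $H^j(Y)$ is a finite extension of coherent sheaves. Put $H=H^j(Y)$ and $F=H^{j+1}(i^!Y)$, and assume that $H[t]$ is coherent. Define
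$$Z_r=t^{r-1}H[t^r],\qquad B_r=\operatorname{im}\big(H[t^r]\to H/tH\subset F\big).$$
The rule $t^{r-1}x\mapsto x$ defines an $R$-linear map $Z_r\to F/B_{r-1}$. Its kernel is $Z_{r+1}$ and its image is $B_r/B_{r-1}$. Starting from $Z_1=H[t]$ and $B_0=0$, we conclude that all $Z_r$ and $B_r$ are coherent.

The increasing chain $B_r\subset F$ stabilizes, and its union is $H/tH$. So $H/tH=B_r$ for some $r$. By (9), $H^{j+1}(Y)[t]$ is coherent, which allows the induction to continue.

We also have $H=H[t^r]+tH$. Hence $H'=t^rH$ satisfies $tH'=H'$, and $H'[t]=Z_{r+1}$ is coherent. Lemma 4.2, applied to $H'[t^2]$, gives $H'[t]=0$. Since $t$ is locally nilpotent, $H'=0$. So $H=H[t^r]$ has a finite filtration with the coherent quotients $Z_1,\dots,Z_r$.

Thus $Y$ is perfect, and $D_{fd}(A)=\operatorname{Perf}(A)$.

### 4.4. Saturation

For perfect $Y$, Serre duality on $X$ gives natural isomorphisms
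$$\operatorname{Hom}(i_*G,Y)^*\cong\operatorname{Hom}(i^!Y,G[2])\cong\operatorname{Hom}(i^*Y,G[3])\cong\operatorname{Hom}(Y,i_*G[3]).$$
The left side is represented by the perfect module $A^*$. So $A^*\simeq A[3]$ as right modules. Dualizing gives the same isomorphism of left modules. Linear duality now shows that $D_{fd}(A^{op})=\operatorname{Perf}(A^{op})$.

By [CKN, Lemma 2.14], every contravariant cohomological functor from $\operatorname{Perf}(A)$ to finite-dimensional vector spaces has the form $\operatorname{Hom}(-,Y)$ with $Y\in D(A)$. If the functor is of finite type, then $Y\in D_{fd}(A)=\operatorname{Perf}(A)$. The same argument for $A^{op}$ treats covariant functors. Thus $\operatorname{Perf}(A)$ is saturated.

### 4.5. Hochschild homology

By derived Morita theory [T], colimit-preserving DG endofunctors of $D(A)$ correspond to bimodules, and those of $D_{qc}(X)$ correspond to kernels on $X\times X$. Write $\operatorname{Tr}$ for Hochschild homology with coefficients in such a functor. It is exact, preserves colimits, and is invariant under cyclic permutation of composites.

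The colimit of $\mathrm{id}\xrightarrow{t}\mathrm{id}\xrightarrow{t}\cdots$ is the zero functor on $\mathcal T$. So $t$ acts locally nilpotently on $HH_*(A)$. Put $T^j=H^j\operatorname{Tr}(i_*i^!)$. By (8) there are exact sequences
$$0\to HH_{j-1}(A)/t\to T^j\to HH_j(A)[t]\to0.\tag{10}$$

Let $\mathcal K$ be the kernel of $i^!i_*$. By (8) there is a triangle
$$\mathcal O_\Delta\to\mathcal K\to\mathcal O_\Delta[-1]\xrightarrow{v}\mathcal O_\Delta[1],\qquad v\in HH^2(X).$$

We claim that $v\ne0$. Otherwise, for $M=\mathcal O_X$, there is a map $M[-1]\to i^!i_*M$ inducing an isomorphism on $H^1$. By adjunction it defines an extension $0\to M\to H\to M\to0$ of $\widetilde R$-modules. Up to sign, the induced map on $H^1$ is $t:H/M\to M$. So $tH=H[t]=M$, which contradicts Lemma 4.2.

By cyclicity of the trace, $T^j=H^j(X,\Delta^*\mathcal K)$. By Serre duality,
$$(T^j)^*\cong\operatorname{Ext}^{2-j}_{X\times X}(\mathcal K,\mathcal O_\Delta).$$
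These groups are computed by the exact sequences
$$HH^{m-1}(X)\xrightarrow{v}HH^{m+1}(X)\to\operatorname{Ext}^m(\mathcal K,\mathcal O_\Delta)\to HH^m(X)\xrightarrow{v}HH^{m+2}(X).$$
Taking $m=5,0,-1,-2$, and using $v\neq0$ when $m=0$, we find
$$T^{-3}=0,\qquad T^2=0,\qquad T^3\cong\mathbb C,\qquad T^4=0.$$

By (10) and local nilpotence, $HH_{-3}(A)=HH_2(A)=0$. Then (10) gives $HH_3(A)[t]\cong\mathbb C$ and $HH_3(A)/t=0$. So $t$ is a surjective but non-injective endomorphism of $HH_3(A)$, and this space is infinite-dimensional.

By Theorem B(2), $\operatorname{Perf}(A)$ has no strong generator. By (1), $A$ is not smooth. ∎

## References

[BF] M. Ballard, D. Favero, *Hochschild dimensions of tilting objects*, IMRN (2012).

[BGO] M. Booth, I. Goodbody, S. Opper, *Reflexive dg categories in algebra and topology*, arXiv:2506.11213.

[BN] D. Ben-Zvi, D. Nadler, *Nonlinear traces*, arXiv:1305.7175.

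[BNP] J. Burke, A. Neeman, B. Pauwels, *Gluing approximable triangulated categories*, Forum Math. Sigma 11 (2023).

[BV] A. Bondal, M. Van den Bergh, *Generators and representability of functors in commutative and noncommutative geometry*, Mosc. Math. J. 3 (2003).

[C1] A. Căldăraru, *The Mukai pairing, I: the Hochschild structure*, arXiv:math/0308079.

[C2] A. Căldăraru, *The Mukai pairing, II: the Hochschild–Kostant–Rosenberg isomorphism*, Adv. Math. 194 (2005).

[Cam] J. Campbell, *Derived Koszul duality and topological Hochschild homology*, arXiv:1401.5147.

[CKN] J. D. Christensen, B. Keller, A. Neeman, *Failure of Brown representability in derived categories*, Topology 40 (2001).

[E] A. Efimov, *Categorical formal punctured neighborhood of infinity, I*, arXiv:1711.00756.

[G1] I. Goodbody, *Reflexivity and Hochschild cohomology*, arXiv:2403.09299.

[G2] I. Goodbody, *Additive invariants of finite-dimensional DG-algebras*, arXiv:2610.26302.

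[GG] Y. Gao, Z. Gao, *Koszul duality for boundary categories*, arXiv:2611.02080.

[GS] M. Gerstenhaber, S. D. Schack, *Algebraic cohomology and deformation theory*, in: Deformation Theory of Algebras and Structures and Applications, Kluwer, 1988.

[H] E. Herscovich, *Hochschild (co)homology of Koszul dual pairs*, J. Noncommut. Geom. 13 (2019).

[HMS] D. Huybrechts, E. Macrì, P. Stellari, *Derived equivalences of K3 surfaces and orientation*, Duke Math. J. 149 (2009).

[KS] A. Kuznetsov, E. Shinder, *Homologically finite-dimensional objects in triangulated categories*, Selecta Math. 31 (2025).

[LV] W. Lowen, M. Van den Bergh, *Hochschild cohomology of abelian categories and ringed spaces*, Adv. Math. 198 (2005).

[N] A. Neeman, *Triangulated categories with a single compact generator and a Brown representability theorem*, arXiv:1804.02240.

[O] D. Orlov, *Finite-dimensional differential graded algebras and their geometric realizations*, Adv. Math. 366 (2020).

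[S1] D. Shklyarov, *On Serre duality for compact homologically smooth DG algebras*, arXiv:math/0702590.

[S2] D. Shklyarov, *Hirzebruch–Riemann–Roch-type formula for DG algebras*, Proc. London Math. Soc. 106 (2013).

[Sw] R. Swan, *Hochschild cohomology of quasiprojective schemes*, J. Pure Appl. Algebra 110 (1996).

[T] B. Toën, *The homotopy theory of dg-categories and derived Morita theory*, Invent. Math. 167 (2007).
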